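# Accretive growth without regularization: global existence, uniqueness, and non-uniqueness after collision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a body whose boundary advances at a speed determined by the boundary value of the solution of a Neumann problem inside the body. Existence was known only when this value is replaced by a space-time convolution, and uniqueness was open even then. We prove global existence for the original problem, in every dimension and through all singularities. The key is a Sard-type theorem: along any rectifiable curve, the field is continuous at the front at almost every time. For growth laws that are Lipschitz in the field, we prove weak–strong uniqueness for the original problem and global uniqueness for the regularized one. Finally, in every dimension $n\ge3$, we construct smooth data for which the original problem has a unique solution until the front first touches itself, and a continuum of solutions afterwards.

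## 1. Introduction

A body grows from an initial set $V_0$ inside a container $\Omega\subset\mathbb R^n$, $n\ge2$. The point $x$ is attached at time $v(x)$, so the body at time $t$ is $V(t)=\{x\in\Omega:v(x)<t\}$. The model formulated by Stefanelli [13] is

$$H(x,u(x,v(x)),\nabla v(x))=0\ \text{ in }\Omega\setminus\overline{V_0},\qquad v=0\ \text{ on }V_0,\tag{1.1}$$

$$-\Delta u(\cdot,t)=1\ \text{ in }V(t),\qquad u=0\ \text{ on }\Gamma,\qquad \partial_\nu u=0\ \text{ on }\partial V(t)\setminus\overline\Gamma .\tag{1.2}$$

The basic example is $H=\gamma(x,u)|p|-1$, for which the front has normal speed $\gamma(x,u)$. The front develops singularities and collides with itself, so $u$ can be discontinuous exactly where (1.1) evaluates it.

### Previous results

Stefanelli [13] proved existence after replacing $u$ in (1.1) by

$$Ku(x,t)=\int_0^t\!\int_{V(s)}k(t-s)\phi(x-y)u(y,s)\,dy\,ds,\qquad k\in W^{1,1}(0,\infty),\ \phi\in H^1(\mathbb R^n).$$

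He identified the lack of a trace as the obstacle to solving (1.1) itself, and left uniqueness open. A regularized elastic model was treated earlier by Davoli, Nik, Stefanelli and Tomassetti [7]. Both papers use the John regularity of $V(t)$, due to Davoli and Stefanelli [8].

Other global existence results with pointwise coupling concern a field defined on both sides of the front [4, 5, 6, 14]. Uniqueness for expanding fronts is known when the speed is a convolution with the characteristic function of the body [1]. Boundary continuity results for rough Neumann problems, such as [12], assume Poincaré inequalities at all scales. These fail at a collision.

### Setting

A *curve* is a Lipschitz curve in $\overline\Omega$. We write $O=\overline\Omega\setminus\overline{V_0}$. The following assumptions are implied by those of [13].

**(A1)** $\Omega$ is a domain with locally Lipschitz boundary. Any $x,y\in\overline\Omega$ are joined by a curve of length at most $L|x-y|$.

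**(A2)** $V_0\subset\Omega$ is a bounded John domain: for some $c>0$, each of its points is joined to a fixed centre by a 1-Lipschitz curve $\zeta$ with $B(\zeta(s),cs)\subset V_0$. The set $\Gamma\subset\partial\Omega$ is nonempty and relatively open, and $\operatorname{dist}(\Gamma,\Omega\setminus V_0)>0$.

**(A3)** $H(x,a,p)$ has the same sign as $\max_{|q|=1}(p\cdot q-\sigma(x,a,q))$. Here $\sigma$ is continuous, it is convex and positively 1-homogeneous in $q$, and $\sigma_*|q|\le\sigma\le\sigma^*|q|$ with $\sigma_*>0$.

Thus $\sigma$ is the support function of $\{p:H\le0\}$. In the basic example, $\sigma=|q|/\gamma$.

Put $\Lambda=L\sigma^*$. Let $\mathcal A$ be the set of $\Lambda$-Lipschitz functions $v:\overline\Omega\to[0,\infty)$ that vanish on $\overline{V_0}$ and have the following property. Each $x$ is joined to $\overline{V_0}$ by a 1-Lipschitz *descent curve* $\zeta$, with

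$$\zeta(0)=x,\qquad v(\zeta(s))\le v(x)-\sigma_*s .$$

By Arzelà–Ascoli, $\mathcal A$ is compact for locally uniform convergence.

For $v\in\mathcal A$, let $V_v(t)=\{x\in\Omega:v(x)<t\}$ for $t>0$, and let $V_v(0)=V_0$. Let $u_v(\cdot,t)$ be the variational solution of (1.2) in $H^1_\Gamma(V_v(t))$, the space of $H^1$ functions vanishing on $\Gamma$. For $x\in O$, define the trace

$$\hat u_v(x)=\lim_{(y,s)\to(x,v(x)),\ y\in V_v(s)}u_v(y,s).$$

Let $D_v\subset O$ be the Borel set where this unrestricted limit does not exist.

**Definition.** A function $v\in\mathcal A$ is a *solution* if

$$v(x)=\min\Big\{\int\sigma(\xi,a(\xi),\xi')\,ds:\ \xi\text{ a curve from }\overline{V_0}\text{ to }x\Big\}\quad\text{for all }x\in\overline\Omega\tag{1.3}$$

holds for **every** Borel function $a$ that equals $\hat u_v$ on $O\setminus D_v$.

This is the representation formula of [13], with the true trace in place of $Ku$. It involves no choice of values at discontinuities.

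### Results

We assume (A1)–(A3) throughout.

**Theorem 1 (trace).** For every $v\in\mathcal A$ and every curve $\xi$, the set $v(D_v\cap\xi)\subset\mathbb R$ has measure zero. Moreover, $|D_v|=0$.

The statement about curves is essential, since changing $a$ on a Lebesgue null set can change the minimum in (1.3).

**Theorem 2 (global existence).** A solution exists. Every solution satisfies $H(x,\hat u_v(x),\nabla v)=0$ in the viscosity sense at each point of $(\Omega\cap O)\setminus D_v$, and hence almost everywhere in $O$. It satisfies the state constraint condition $H\ge0$ at each point of $(\partial\Omega\cap O)\setminus D_v$.

Call a solution *classical on* $[0,T]$ if the fronts $\Omega\cap\partial V_v(t)$, $0\le t\le T$, form a smooth family of compact embedded hypersurfaces, with the body on one side.

**Theorem 3 (uniqueness).** Suppose that $|\sigma(x,a,q)-\sigma(x,b,q)|\le C|a-b||q|$ for $x,a,b$ in bounded sets.

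1. If a solution $\bar v$ is classical on $[0,T]$, then every solution $v$ satisfies $\min(v,T)=\min(\bar v,T)$.
2. Suppose that $\phi\in L^p$ for some $p\ge2$ with $p>n/2$, which is automatic for $n\le5$. Then the regularized problem of [13] has at most one solution. Precisely, at most one pair $(u,v)$ satisfies (1.3) with $a(x)=Ku(x,v(x))$ and, for a.e. $t$,
$$u(\cdot,t)\in H^1_\Gamma(V_v(t)),\qquad\int_{V_v(t)}\nabla u\cdot\nabla w=\int_{V_v(t)}w\quad\text{for all }w\in H^1_\Gamma(\Omega).\tag{1.4}$$

**Theorem 4 (non-uniqueness).** Let $n\ge3$, let $\Omega$ be a ball, and let $H=\gamma|p|-1$. In each of the following classes there are data, with $1\le\gamma\le M<\infty$, that admit a continuum of solutions.

1. $\gamma=\gamma(u)$ is smooth, and $\partial V_0$ is smooth except for one quadratic self-tangency.
2. $\gamma=\gamma(x,u)$ and $\partial V_0$ are smooth. In this example, all solutions are classical and coincide until the front first touches itself.

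We do not settle uniqueness past singularities for the unregularized problem when $n=2$.

## 2. Uniform estimates

Fix $T$, and let $\mathcal V_T=\{V_v(t):v\in\mathcal A,\ 0\le t\le T\}$. These sets lie in a fixed ball, because $v\ge\sigma_*\operatorname{dist}(\cdot,V_0)$. Constants may depend on $T$ and on the data, but not on $v$.

Part (a) of the next lemma is essentially contained in [8, 13].

**Lemma 2.1.**

(a) The sets in $\mathcal V_T$ are John domains with a common constant.

(b) There are $c,C,\beta>0$ such that, for $v\in\mathcal A$, $0<\rho\le ct$, $0<\eta<1$ and all $x$,
$$|\{t-\eta\rho\le v\le t\}\cap B(x,2\rho)|\le C\eta^\beta\rho^n .$$
In particular, $|\{v=t\}|=0$ for $t>0$.

*Proof.* (a) From $x\in V_v(t)$, follow a descent curve, defined on $[0,\ell]$ say, and then a John curve of $V_0$. By compactness, such John curves also start at points of $\partial V_0$. Call the concatenation $\zeta$.

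The set $V_v(t)$ contains $\Omega\cap B(\zeta(s),\sigma_*\min(s,\ell)/\Lambda)$. For $s>\ell$ it also contains $B(\zeta(s),c(s-\ell))$. Hence it contains $\Omega\cap B(\zeta(s),c_1s)$ for all $s$, with a uniform $c_1>0$.

Patching the inward directions of Lipschitz charts gives a Lipschitz vector field $e$, with $|e|\le1$ and vanishing at the John centre, such that $B(y+re(y),c_2r)\subset\Omega$ for small $r$ and all $y\in\overline\Omega$ in the bounded region considered. For a small fixed $\varepsilon$, the curve $\zeta(s)+\varepsilon se(\zeta(s))$ is a John curve after a linear change of parameter.

(b) Take a cube of side $\ell\in[C\eta\rho,4\rho]$ and divide it into $m^n$ equal subcubes, where $m$ is a large fixed odd integer. One subcube misses the layer $\{t-\eta\rho\le v\le t\}$. Indeed, if the central subcube contains a point of the layer, follow its descent curve for time $\ell/4$. On the subcube reached, $v\le t-\sigma_*\ell/8<t-\eta\rho$. Iterating from side $4\rho$ down to side $C\eta\rho$ proves the estimate. ∎

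On a John domain $V$, one has $\|w-w_V\|_{n/(n-1)}\le C\|\nabla w\|_1$, where $w_V$ is the mean and $C$ depends only on $n$ and the John constant [3]. If $w=0$ on $\Gamma$, the Poincaré inequality on a fixed Lipschitz subdomain of $V_0$ adjacent to $\Gamma$ allows us to drop $w_V$. Applying this to powers of $|w|$ gives, for $V\in\mathcal V_T$ and $w\in H^1_\Gamma(V)$,

$$\|w\|_2\le C|\{w\ne0\}|^{1/n}\|\nabla w\|_2,\qquad\|w\|_{2n/(n-2)}\le C\|\nabla w\|_2\quad(n\ge3).\tag{2.1}$$

Let $G_Vf\in H^1_\Gamma(V)$ be the variational solution of $-\Delta w=f$, and put $u_V=G_V1\ge0$.

**Lemma 2.2.** Let $V\in\mathcal V_T$.

(a) If $p\ge2$ and $p>n/2$, then $\|G_Vf\|_\infty\le C_p\|f\|_{L^p(V)}$.

(b) Suppose that $B(x,2r)$ misses $\Gamma$ and that $W$ is a union of components of $V\cap B(x,2r)$. Then, for every $k\in\mathbb R$,
$$\sup_{W\cap B(x,r)}(u_V-k)_\pm\le C\Big(r^{-n}\int_W(u_V-k)_\pm^2\Big)^{1/2}+Cr^2 .$$

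*Proof.* These are the Stampacchia and De Giorgi iterations, which need only (2.1).

(a) Let $A(k)=|\{G_Vf>k\}|$. Testing with $(G_Vf-k)_+$ gives, for $k'>k\ge0$,
$$(k'-k)^2A(k')\le C\|f\|_p^2A(k)^{1+4/n-2/p}.$$
The exponent exceeds 1, so $A(k)=0$ for $k\ge C\|f\|_p$. Apply the same argument to $-f$.

(b) For $A\ge r^2$, put $k_j=k+A(1-2^{-j})$, $r_j=r(1+2^{-j})$ and
$$Y_j=A^{-2}r^{-n}\int_{W\cap B(x,r_j)}(u_V-k_j)_+^2.$$
Test with $\chi^2(u_V-k_{j+1})_+1_W$, where $\chi$ is a cutoff between the balls of radii $r_{j+1}$ and $r_j$. With (2.1), this gives $Y_{j+1}\le C^{j+1}Y_j^{1+2/n}$. Thus $Y_j\to0$ if $Y_0$ is below a fixed constant. The other sign is identical. ∎

Our substitute for time regularity is a monotonicity property. For $f\in L^p_{\rm loc}$, with $p$ as above, let $M_f$ be the bound for $\|G_Vf\|_\infty$ on $\mathcal V_T$ given by Lemma 2.2(a). Set

$$E_f(V)=\int_V(2M_f|f|-fG_Vf)=\min_{w\in H^1_\Gamma(V)}\int_V(|\nabla w|^2-2fw+2M_f|f|).$$

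The last integrand is nonnegative at the minimizer. If $V\subset V'$ belong to $\mathcal V_T$, restricting the minimizer from $V'$ to $V$ therefore gives

$$\int_V|\nabla(G_{V'}f-G_Vf)|^2\le E_f(V')-E_f(V).\tag{2.2}$$

Let $J_v$ be the countable set of jump times of the monotone function $t\mapsto E_1(V_v(t))$, collected over all integers $T$. Call $x\in O$ *good* if $v(x)\notin J_v$ and $u_v(\cdot,v(x))$ has a limit at $x$ from within $V_v(v(x))$.

**Lemma 2.3.** Let $v_j\to v$ in $\mathcal A$, and let $t_j\to t>0$ with $t\notin J_v$.

(a) The zero extensions of $u_{v_j}(\cdot,t_j)$ converge in $L^2$ to that of $u_v(\cdot,t)$, and $|V_{v_j}(t_j)\triangle V_v(t)|\to0$.

(b) If $x$ is good and $v(x)=t$, then $x\notin D_v$. Moreover, $u_{v_j}(x_j,t_j)\to\hat u_v(x)$ whenever $x_j\in V_{v_j}(t_j)$ and $x_j\to x$.

*Proof.* (a) For large $j$, both domains lie between $V_v(t-\delta)$ and $V_v(t+\delta)$. By (2.2), both solutions are within
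$$C\big(E_1(V_v(t+\delta))-E_1(V_v(t-\delta))\big)^{1/2}$$
of $u_v(\cdot,t-\delta)$ in $H^1(V_v(t-\delta))$. Let $\delta\to0$, using the uniform $L^\infty$ bound and $|\{v=t\}|=0$.

(b) Let $k$ be the limit of $u_v(\cdot,t)$ at $x$. By (a) and Lemma 2.2(b),
$$\limsup_j|u_{v_j}(x_j,t_j)-k|\le C\sup_{V_v(t)\cap B(x,2r)}|u_v(\cdot,t)-k|+Cr^2 .$$
Let $r\to0$. The case $v_j=v$ shows that $x\notin D_v$. ∎

## 3. The trace theorem

The idea is that, at each scale, the connectivity of the body changes only a bounded number of times. Away from those times, a Harnack inequality holds up to the front.

Fix $v\in\mathcal A$. For a ball $B=B(x_0,r)$, choose a maximal $\sigma_*r/(2L\Lambda)$-separated subset $Z$ of $\overline\Omega\cap B(x_0,3r)$. For $z,z'\in Z$, put

$$t(z,z')=\inf\{\max_\xi v:\ \xi\text{ a curve in }B(x_0,4r)\text{ joining }z\text{ and }z'\}.$$

The set $\mathcal T(B)$ of these times has at most $N$ elements, with $N$ independent of $B$.

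**Lemma 3.1.** Let $x\in O$, $t=v(x)$ and $\varepsilon>0$. Suppose that there are balls $B\ni x$ of arbitrarily small radius $r$ with $\operatorname{dist}(t,\mathcal T(B))>\varepsilon r$. Then $u=u_v(\cdot,t)$ has a limit at $x$ from within $V=V_v(t)$.

*Proof.* Take such a ball $B(x_0,r)$ with $r$ small. Put $\rho=\theta r$, where $\theta=\theta(\varepsilon)$ is so small that every point of $\overline\Omega\cap B(x,2\rho)$ is joined to $x$ by a curve in $B(x,r)\cap\{v\le t+\varepsilon r\}$. Let
$$Y=V_v(t-\eta\rho)\cap B(x,2\rho).$$
By Lemma 2.1(b), we can fix $\eta<\sigma_*/2$ so that $Y\neq\emptyset$ and
$$C\big(\rho^{-n}|(V\cap B(x,2\rho))\setminus Y|\big)^{1/2}\le\tfrac12,\tag{3.1}$$
where $C$ is the constant of Lemma 2.2(b).

*Connecting the points of $Y$.* From $y\in Y$, follow a descent curve for time $r$. Then follow a curve of length at most $\sigma_*r/(2\Lambda)$ to a point $z(y)\in Z$. Along the whole path, $v\le t-\eta\rho$.

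For $y,y'\in Y$, the path through $x$ shows that $t(z(y),z(y'))\le t+\varepsilon r$. By hypothesis, it follows that $t(z(y),z(y'))<t-\varepsilon r$. So any two points of $Y$ are joined by a curve in
$$B(x_0,4r)\cap\{v\le t-\eta'r\},\qquad\eta'=\min(\eta\theta,\varepsilon).$$

Within distance $\eta'r/\Lambda$ of this curve, $V$ coincides with $\Omega$. The usual Harnack inequality [9, Chapter 8] applies there, after flattening and even reflection near $\partial\Omega$. The ball $B(x_0,4r)$ is covered by a bounded number of balls of radius $c\eta'r$, so the Harnack chain has length bounded independently of $r$.

*Decay of oscillation.* Let $m$ and $M$ be the infimum and supremum of $u$ on $V\cap B(x,6r)$. For $w=u-m$ and for $w=M-u$, the chain gives
$$\sup_Yw\le C_\varepsilon(k+r^2),\qquad k=\inf_Yw.$$
The function $(k-w)_+$ is at most $k$ and vanishes on $Y$. By Lemma 2.2(b) and (3.1), $w\ge k/2-Cr^2$ on $V\cap B(x,\rho)$. Adding the estimates for the two choices of $w$, we obtain

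$$\operatorname*{osc}_{V\cap B(x,\theta r)}u\le\Big(1-\frac1{2C_\varepsilon}\Big)\operatorname*{osc}_{V\cap B(x,6r)}u+Cr^2 .$$

As $r\to0$, both oscillations tend to the same finite limit. That limit must be zero. ∎

**Proof of Theorem 1.** Cover a curve $\xi$ of length $\ell$ by at most $j\ell+1$ balls $B$ of radius $1/j$. Let $F_j$ be the set of times within distance $\varepsilon/j$ of one of the sets $\mathcal T(B)$. Then $|F_j|\le2N\varepsilon(\ell+1/j)$, so Fatou's lemma gives $|\liminf_jF_j|\le2N\varepsilon\ell$.

By Lemma 3.1, every $x\in\xi\cap O$ with $v(x)\notin J_v\cup\liminf_jF_j$ is good. Since $\varepsilon$ is arbitrary,

$$|\{v(x):x\in\xi\text{ is not good}\}|=0.\tag{3.2}$$

By Lemma 2.3(b), this proves the first assertion.

A Lipschitz function of one variable has zero derivative almost everywhere on the preimage of a null set. Hence

$$\text{for a.e. }s,\quad\xi(s)\text{ is good or }(v\circ\xi)'(s)=0.\tag{3.3}$$

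Applying this to coordinate segments gives $\nabla v=0$ a.e. on $D_v$. But descent curves give $|\nabla v|\ge\sigma_*$ a.e. on $O$. Thus $|D_v|=0$. ∎

## 4. Existence

By dynamic programming, and by parametrizing minimizers by their cost, (1.3) holds for a given $a$ if and only if $v$ is Lipschitz, vanishes on $\overline{V_0}$, and has the following two properties.

**(P1)** Along every curve, $(v\circ\xi)'\le\sigma(\xi,a(\xi),\xi')$ a.e.

**(P2)** Each $x$ is the endpoint of a curve $\xi:[0,v(x)]\to\overline\Omega$ starting in $\overline{V_0}$, with $v(\xi(s))=s$ and $\sigma(\xi,a(\xi),\xi')=1$ a.e.

These properties imply $v\in\mathcal A$. By (3.3), they do not depend on the cost at points that are not good. Nor do they depend on the cost on a single level set of $v$. This has two consequences.

- It suffices to verify (1.3) for one extension of $\hat u_v$.
- Solutions can be concatenated. Suppose that $v\in\mathcal A$ satisfies (P1)–(P2), with $a=\hat u_v$, up to the level $t_1$. If $v'$ is a solution with initial set $V_v(t_1)$, then $\min(v,t_1)+v'$ is a solution.

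We prove existence with an additional parameter, which is needed in Section 6.

**Proposition 4.1.** Let $X$ be a nonempty closed convex subset of a Fréchet space. Let $\Psi:X\times\mathcal A\to X$ be continuous with relatively compact image. Let $\sigma_{\tau,v}(x,a,q)$ be jointly continuous on $X\times\mathcal A\times O\times\mathbb R\times\mathbb R^n$, with the convexity, homogeneity and bounds of (A3). Then there is a pair $(\tau,v)$ such that $\tau=\Psi(\tau,v)$ and $v$ is a solution for the cost $\sigma_{\tau,v}$.

*Proof.* Replacing $X$ by the closed convex hull of the image of $\Psi$, we may assume that $X$ is compact.

*Step 1: the uncoupled problem.* Let $\mathcal M\subset C(O\times\mathbb R^n)$ be the closed convex set of costs $\varsigma(x,q)$ that are convex and positively 1-homogeneous in $q$ and satisfy the bounds of (A3). Extend them by $\sigma_*|q|$ on $\overline{V_0}$. They are then lower semicontinuous, so minimizing curves exist by the direct method. The minimal cost $v_\varsigma$ belongs to $\mathcal A$.

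The map $\varsigma\mapsto v_\varsigma$ is continuous. Indeed, on a curve as in (P2), the part with $s\le\delta$ has length at most $\delta/\sigma_*$. The rest stays at distance at least $\delta/\Lambda$ from $V_0$, where convergence of costs is locally uniform.

*Step 2: approximation.* For $x\in O$, let $A_j(v,x)$ be the mean of $u_v$ over the nonempty open set
$$\{(y,s):y\in V_v(s),\ |y-x|<1/j,\ (v(x)-1/j)_+<s<v(x)\}.$$
By Lemma 2.3(a) and dominated convergence, $A_j$ is continuous on $\mathcal A\times O$. The map
$$(\tau,\varsigma)\longmapsto\big(\Psi(\tau,v_\varsigma),\ \sigma_{\tau,v_\varsigma}(x,A_j(v_\varsigma,x),q)\big)$$
is continuous on $X\times\mathcal M$ and factors through the compact set $X\times\mathcal A$. The Schauder–Tychonoff theorem gives a fixed point $(\tau_j,\varsigma_j)$. Along a subsequence, $\tau_j\to\tau$ and $v_j:=v_{\varsigma_j}\to v$. Then $\tau=\Psi(\tau,v)$.

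*Step 3: the limit.* At good points of $v$, put $\varsigma(x,q)=\sigma_{\tau,v}(x,\hat u_v(x),q)$. By Lemma 2.3(b), for each good $x$ and each $\eta>0$,
$$(1-\eta)\varsigma(x,\cdot)\le\varsigma_j(y,\cdot)\le(1+\eta)\varsigma(x,\cdot)\tag{4.1}$$
for all $y$ in a neighbourhood of $x$ and all large $j$.

To prove (P1), let $s$ be a Lebesgue point of $\xi'$ with $x=\xi(s)$ good. For small $\delta$, (4.1) gives
$$v(\xi(s+\delta))-v(\xi(s))\le(1+\eta)\int_s^{s+\delta}\varsigma(x,\xi').$$
Divide by $\delta$, and let $\delta\to0$ and then $\eta\to0$. Almost all remaining $s$ are covered by (3.3).

To prove (P2), take curves $\xi_j$ as in (P2) for $v_j$, with a given endpoint. A subsequence converges uniformly to a curve $\xi$ with $v(\xi(s))=s$. By (3.2), the point $x=\xi(s)$ is good for a.e. $s$. At such $s$, Jensen's inequality and (4.1) give
$$(1-\eta)\,\varsigma\big(x,\xi_j(s+\delta)-\xi_j(s)\big)\le\delta$$
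for small $\delta$ and large $j$. Hence $\varsigma(\xi,\xi')\le1$ a.e., and (P1) gives equality. ∎

**Proof of Theorem 2.** Existence is Proposition 4.1 with $X$ a point.

Now let $v$ be any solution. Extend $\hat u_v$ to $D_v$ by the corresponding upper limit. This extension is continuous at each $x\in O\setminus D_v$. Fix such an $x$, take $\varphi\in C^1$, and put $p=\nabla\varphi(x)$.

If $x\in\Omega$ and $v-\varphi$ has a local maximum at $x$, apply (P1) to segments ending at $x$. This gives $p\cdot q\le\sigma(x,\hat u_v(x),q)$ for all $q$, so $H\le0$.

If $v-\varphi$ has a local minimum at $x$ relative to $\overline\Omega$, take $\xi$ from (P2) and put $q_s=(x-\xi(v(x)-s))/s$. As $s\to0$, we have $p\cdot q_s\ge1-o(1)$, while Jensen's inequality gives $\sigma(x,\hat u_v(x),q_s)\le1+o(1)$. So $H\ge0$. ∎

## 5. Uniqueness

Assume the Lipschitz condition of Theorem 3.

**Lemma 5.1.** Let $v_1,v_2$ satisfy (1.3) with locally bounded functions $a_1,a_2$, and put
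$$\delta(t)=\sup|\min(v_1,t)-\min(v_2,t)|,\qquad\varpi(r)=r\log(e+1/r).$$
Suppose that $|a_1(x)-a_2(x)|\le C\varpi(\delta(t))$ whenever $t=\max(v_1,v_2)(x)\in(0,T]$. Then $\delta(T)=0$.

*Proof.* Let $t\le T$ and $v_1(x)<\min(v_2(x),t)$. Take $\xi$ from (P2) for $v_1$, and put $f(s)=\min(v_2(\xi(s)),t)$. Let $s_0$ be the last time with $f(s_0)=s_0$. After $s_0$, (P1) gives $f'\le1+C\varpi(\delta(f))$ a.e. Hence
$$v_1(x)-s_0\ge\int_{s_0}^{f(v_1(x))}\frac{dr}{1+C\varpi(\delta(r))}\ge f(v_1(x))-s_0-C\int_0^t\varpi(\delta(r))\,dr .$$
By symmetry, $\delta(t)\le C\int_0^t\varpi(\delta(r))\,dr$. Osgood's lemma concludes the proof. ∎

### The regularized problem

**Proof of Theorem 3(2).** We first show that (1.4) forces $u=u_v$ for a.e. $t$. Take a countable family of bounded functions $f$ that is dense in $L^2$. Let $t$ be a continuity point of all the functions $E_f(V_v(\cdot))$, and write $V=V_v(t)$.

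By (2.2), $G_{V_v(t+\delta)}f\to G_Vf$ in $H^1(V)$ as $\delta\downarrow0$. On $V$, each approximant agrees with an element of $H^1_\Gamma(\Omega)$, obtained by multiplying it by a cutoff function of $v$. So $G_Vf$ is an admissible test function in (1.4). This gives $\int_V(u-u_V)f=0$ for all $f$ in the family, as required.

Now take two solutions, with bodies $V_i(s)$, and put $\delta=\delta(t)$. For $\delta<s\le t$ we have $V_1(s-\delta)\subset V_2(s)$, and likewise with the indices exchanged.

Let $E\ge0$ be any bounded increasing set function on $\mathcal V_T$. Put $g_i(s)=E(V_i(s))$ for $s>0$, and $g_i=0$ otherwise. Then
$$\int_0^t|g_1-g_2|\,ds\le\sum_{i=1}^2\int_0^t\big(g_i(s)-g_i(s-\delta)\big)\,ds\le2\delta\sup E .$$
The quantity $\int_VfG_Vf=2M_f\int_V|f|-E_f(V)$ is a difference of two such set functions. Polarizing with $f=\phi(x-\cdot)\pm1$ gives, uniformly in $x$,
$$\int_0^t\Big|\int_{V_1(s)}\phi(x-y)u_1(y,s)\,dy-\int_{V_2(s)}\phi(x-y)u_2(y,s)\,dy\Big|\,ds\le C\delta(t).$$
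Thus $|Ku_1-Ku_2|\le C\delta(t)$ up to time $t$. Since $k\in W^{1,1}$, the functions $Ku_i$ are also Lipschitz in time. Lemma 5.1 therefore applies to $a_i(x)=Ku_i(x,v_i(x))$, for every $T$. ∎

### Weak–strong uniqueness

The next lemma rests on a large-scale Lipschitz estimate, in the spirit of [2, 10].

**Lemma 5.2.** Let $\bar v$ be classical on $[0,T]$, and let $U=V_{\bar v}(s)$ with $s\in[0,T]$. Let $\Sigma$ be its front and $\pi$ the nearest point projection onto $\Sigma$. Suppose that $U\subset V\in\mathcal V_T$ and that $V\setminus U$ lies within a small distance $\delta$ of $\Sigma$. Then
$$|u_V(y)-u_U(\pi y)|\le C\delta\log(1/\delta)\qquad\text{for }y\in V\text{ with }\operatorname{dist}(y,\Sigma)\le2\delta .$$

*Proof.* Write $u=u_V$ and $w=u-u_U$. We will choose a small $\eta$, and then a small $\varepsilon\le\eta/2$. Put $\rho=\delta/\varepsilon$ and
$$\Theta=1+\rho^{-1}\sup_{p\in\Sigma}\operatorname*{osc}_{V\cap B(p,\rho)}u<\infty .$$
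For $p\in\Sigma$, the Caccioppoli and Cauchy–Schwarz inequalities give
$$\int_{(V\setminus U)\cap B(p,\rho/2)}(1+|\nabla u|)\le C\Theta\varepsilon^{1/2}\rho^n.\tag{5.1}$$

Let $Y=\{x\in U:\eta\rho\le\operatorname{dist}(x,\Sigma)\le2\rho\}$. Let $G(x,y)$ be the Green function of the mixed problem in $U$, extended in $y$ by reflection across $\Sigma$. Subtracting the weak equations for $u$ and $u_U$ gives
$$w(x)=\int_{V\setminus U}\big(G(x,y)-\nabla u(y)\cdot\nabla_yG(x,y)\big)\,dy,\qquad x\in Y.$$
Since $\Sigma$ is smooth, $u_U$ is Lipschitz near $\Sigma$, and the standard estimates
$$|G|+|\nabla_yG|\le C|x-y|^{1-n},\qquad|\nabla_xG|+|\nabla_x\nabla_yG|\le C|x-y|^{-n}$$
hold in this integral. Summing (5.1) over a cover of $V\setminus U$ with bounded overlap, we obtain
$$|\nabla w|\le C_\eta\Theta\varepsilon^{1/2},\qquad|w|\le C_\eta\Theta\rho\log(1/\rho)\qquad\text{on }Y.\tag{5.2}$$

For $p\in\Sigma$, let $x_p\in Y$ be the point at depth $\rho/2$ below $p$. Put $A=C\rho(1+C_\eta\Theta\varepsilon^{1/2})$. By (5.2), $|u-u(x_p)|\le A$ on $Y\cap B(p,5\rho)$.

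The set $(V\cap B(p,2\rho))\setminus Y$ has measure at most $C\eta\rho^n$. For $y$ in this set, comparison with $u(x_{\pi y})$ gives $|u(y)-u(x_p)|\le\Theta\rho+A$. Lemma 2.2(b) now yields
$$\Theta\le C+C_\eta\varepsilon^{1/2}\Theta+C\eta^{1/2}\Theta .$$
Choose $\eta$, and then $\varepsilon$, to absorb the last two terms. Then $\Theta\le C$. The second bound in (5.2), at the point $x_{\pi y}$, proves the lemma. ∎

**Proof of Theorem 3(1).** We verify the hypothesis of Lemma 5.1 for $v$ and $\bar v$. Choose extensions of the two traces that agree on $D_v\cup D_{\bar v}$. Take any other point $x\in O$ with $t=\max(v,\bar v)(x)\le T$. Since the traces are bounded, we may assume that $\delta(t)$ is small.

Let $\delta>\delta(t)$ and $U=V_{\bar v}((t-2\delta)_+)$. Both $V_v(v(x))$ and $V_{\bar v}(\bar v(x))$ contain $U$. Descent curves show that their parts outside $U$, and the point $x$, lie within $C\delta$ of the front of $U$. By Lemma 5.2, both traces at $x$ are within $C\delta\log(1/\delta)$ of $u_U(\pi x)$. Let $\delta\downarrow\delta(t)$. ∎

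## 6. Non-uniqueness

After a quadratic contact, a neck of radius $\rho\approx\sqrt t$ opens. At distance $r$ it perturbs $u$ by about $(\rho/r)^{n-2}$. This changes the speed there, and hence the time at which the neck reaches radius $r$.

In logarithmic variables, this feedback is approximately a delay equation. We choose $\gamma$ to make that equation unstable, and then prescribe the unstable component by a Lyapunov–Perron argument. The principle that an unstable self-similar solution produces non-uniqueness is familiar from Jia and Šverák [11].

### 6.1 The data

**The geometry.** Write $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R$, and set
$$\Omega=B_2,\qquad\Gamma=\partial\Omega\cap\{z<0\},\qquad\mathcal C=\{|y|\le1,\ |z|\le|y|^2\sqrt{1-|y|^2}\},\qquad V_0=\Omega\setminus\mathcal C .$$
The boundary of the cavity $\mathcal C$ is a smooth immersed sphere that touches itself at the origin. The set $V_0$ is a connected finite union of Lipschitz domains, hence a John domain.

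The function $u_0=u_{V_0}$ is smooth up to the origin on each side. Let $a_\pm$ be its limits from $\pm z>0$. We claim that $a_+>a_-$.

Indeed, $u_0(y,z)-u_0(y,-z)$ is harmonic in $V_0\cap\{z>0\}$, vanishes on $z=0$, and has zero normal derivative on the cavity. On the upper hemisphere it equals $u_0$, which is positive there by Hopf's lemma. The maximum principle and Hopf's lemma at the origin prove the claim.

Put $m=(a_++a_-)/2$ and $b=(a_+-a_-)/2$. Let $p_\rho$ be the capacitary potential of the disc $\{|y|\le\rho,\ z=0\}$, so that $p_\rho\sim c_n(\rho/|x|)^{n-2}$ at infinity, with $c_n>0$. Define
$$S(a)=\Big(\frac1{c_n}\Big(1-\frac{|a-m|}b\Big)_+\Big)^{1/(n-2)}.$$

**The delay kernel.** Let $\nu=2\pi/5$. Take $0\le\kappa_0\in C_c^\infty(2,3)$, even about $5/2$ and normalized so that $\int\kappa_0(s)e^{-i\nu s}ds=-1$. The entire function $1+\int\kappa_0(s)e^{\zeta s}ds$ has countably many zeros. Choose $\alpha>0$ that is not the real part of any of them, and put
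$$\kappa(s)=e^{\alpha s}\kappa_0(s),\qquad\psi(\omega)=e^{\alpha\omega}\cos\nu\omega .$$
Then $\psi+\kappa*\psi=0$, and $|\psi|\le1$ on $(-\infty,0]$.

The function $1+\hat\kappa$ has no real zero, so $(1+\hat\kappa)^{-1}-1$ is a Schwartz function. Hence $f\mapsto f+\kappa*f$ has a bounded inverse $R$ on $L^\infty(\mathbb R)$, equal to the identity plus convolution with a Schwartz function. Set
$$\tau_0=\frac1{1+\|\kappa\|_1}\le\frac12,\qquad\varepsilon=\frac{\tau_0^2}{16},\qquad I=[\tau_0-2\varepsilon,\tau_0+2\varepsilon].$$
Let $\Pi$ be the nearest point projection onto $I$.

**The speed.** For a large parameter $h$, put
$$F(S)=1+\frac1{2hS^2}\,\kappa\Big(\frac1h\log\frac1S\Big),\qquad F(0)=1,\qquad\gamma(a)=F(S(a)).$$
Then $F=1$ outside $(e^{-3h},e^{-2h})$, and $\gamma$ is smooth. Let $M=\max F$. We use the class $\mathcal A$ with $\sigma_*=1/M$ and $\sigma^*=L=1$.

**Convention.** We choose $h$ large, then a radius $r_0$ small, and then a time $t_1$ small. The symbol $o(1)$ denotes a quantity that these successive choices make arbitrarily small, uniformly in all other variables. Constants $C_h$ may depend on $h$, while $c$ and $C$ do not.

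Put $\omega(t)=\frac1{2h}\log(t/t_1)$. For $v\in\mathcal A$, define $\tau_v$ on $(-\infty,0]$ by
$$\tau_v(\omega(t))=v(\sqrt t\,e_1)/t\in[c/M,1],\qquad0<t\le t_1 .$$

Let $\tau_0/2\le\tau^-\le\tau^+\le2\tau_0$. We say that $V_v(t)$ has a *neck of type* $(\tau^-,\tau^+)$ if it contains $\mathcal C\cap\{|y|^2\le t/\tau^+\}$ and contains no point $(y,0)$ with $t/\tau^-\le|y|^2\le1/4$.

### 6.2 The field produced by a neck

**Lemma 6.1.** Let $v\in\mathcal A$ and $0<t\le t_1$. Suppose that $V_v(t)$ has a neck of type $(\tau^-,\tau^+)$. Then there is $\vartheta\in[\tau^--o(1),\tau^++o(1)]$ such that, on $V_v(t)\cap B_{r_0}$,

$$S(u_v(x,t))=(1+o(1))\frac{\sqrt{t/\vartheta}}{|x|}\qquad\text{if }e^h<\frac{|x|}{\sqrt t}<e^{4h},\tag{6.1}$$

$$\gamma(u_v(x,t))=1\qquad\text{if }\frac{|x|}{\sqrt t}\notin[2e^h,\tfrac12e^{4h}].\tag{6.2}$$

*Proof.* Fix $h$. Consider sequences $v_j$, $t_j\to0$ and $\tau_j^\pm\to\tau^\pm$ satisfying the hypothesis. It suffices to prove the conclusion along a subsequence, with error $O(e^{-h})$ and with $r_0$ depending only on $h$.

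Write $V_j=V_{v_j}(t_j)$, $V_j^\pm=V_j\cap\{\pm z>0\}$ and $u_j=u_{V_j}$. In balls inside $B_{1/2}$ that avoid the neck, Lemma 2.2(b) applies to $V_j^+$ and $V_j^-$ separately.

*Step 1: intermediate distances.* We have $|V_j\setminus V_0|\to0$. Restrictions of functions in $H^1_\Gamma(\Omega)$ are dense in $H^1_\Gamma(V_0)$, because a point has zero capacity. Passing to the limit in the weak equation therefore gives $u_j\to u_0$ in $L^2(V_0)$. For fixed $r\le1/4$ and large $j$, Lemma 2.2(b) gives
$$|u_j-a_\pm|\le C_hr\qquad\text{on }V_j^\pm\cap\{r/2\le|x|\le r\}.\tag{6.3}$$

Put $\tilde u_j=u_j-G_{V_j}1_{B_r}$. It solves the homogeneous Neumann problem in $V_j\cap B_r$. By Lemma 2.2(a) with $p=n$, we have $|\tilde u_j-u_j|\le C_hr$.

Let $\chi_j$ be a cutoff that vanishes for $|x|\le2\sqrt{t_j/\tau_0}$ and equals 1 outside twice that radius. By (6.3), the function
$$w=\chi_j\big(|\tilde u_j-a_\pm|-2C_hr\big)_+1_{V_j^\pm\cap B_r}$$
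belongs to $H^1_\Gamma(V_j)$. Caccioppoli's inequality gives $\int|\nabla w|^2\le C_ht_j^{(n-2)/2}$. Apply the Sobolev inequality in (2.1), and then Lemma 2.2(b) on $B(x,|x|/2)$. We obtain
$$|u_j(x)-a_\pm|\le C_h\big(\sqrt{t_j}/|x|\big)^{(n-2)/2}+C_hr\qquad\text{on }V_j^\pm\cap B_{r/2}.\tag{6.4}$$
For $|x|\le C\sqrt{t_j}$, this is just the uniform bound on $u_j$.

*Step 2: blow-up.* The functions $U_j(x)=u_j(\sqrt{t_j}\,x)-m$ are uniformly bounded and have locally bounded Dirichlet energy. Their domains exhaust $\{z\ne0\}$. A subsequence converges to a bounded function $U$ that is harmonic in $\{z\neq0\}$ and is $H^1$ on bounded subsets of each half-space. Since $r$ is arbitrary in (6.4), $U\to\pm b$ at infinity in $\{\pm z>0\}$.

Test the equation for $U_j$ with functions in $C_c^\infty(\mathbb R^n)$ that are even in $z$. In the limit, the even part of $U$ satisfies the homogeneous Neumann condition on $z=0$. It tends to zero at infinity, so it vanishes. Thus $U$ is odd.

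Put $\rho_1=(\tau^+)^{-1/2}$ and $\rho_2=(\tau^-)^{-1/2}$. The function $U$ is harmonic across the disc $|y|<\rho_1$, so it vanishes there. Testing on one side only gives $\partial_zU=0$ on $\{z=0,\ |y|>\rho_2\}$.

It remains to control $U$ on the annulus between these discs. Test with $\varphi U_j$, where $\varphi\ge0$ is smooth, even and compactly supported. Lower semicontinuity gives
$$\int_{z>0}\nabla U\cdot\nabla(\varphi U)\le0.\tag{6.5}$$
By approximation, this holds for every bounded nonnegative $\varphi\in H^1(\{z>0\})$ with bounded support.

For $\delta>0$, take $\varphi=(-U-\delta)_+/\max(|U|,\delta)$. Then (6.5) gives $U\ge-\delta$ in $\{z>0\}$.

Next let $f=(U-b(1-p_{\rho_1})-\delta)_+$, and take $\varphi=f/\max(U,\delta)$, so that $\varphi U=f$. Since $f$ vanishes on the disc of radius $\rho_1$, we have $\int_{z>0}\nabla p_{\rho_1}\cdot\nabla f=0$. So (6.5) gives $f=0$.

Letting $\delta\to0$, we find that $p=1-|U|/b$ satisfies $p_{\rho_1}\le p\le1$ and is harmonic off the disc of radius $\rho_2$. By the maximum principle, $p\le p_{\rho_2}$. Expansion at infinity now gives
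$$p(x)=c_n(\rho/|x|)^{n-2}\big(1+O(1/|x|)\big)\qquad\text{for some }\rho\in[\rho_1,\rho_2].$$
The constant in the error term does not depend on $h$.

*Step 3: conclusion.* Lemma 2.2(b), applied in small balls, shows that $U_j-U\to0$ uniformly on each side, within the rescaled domain, for $e^h\le|x|\le e^{4h}$. This proves (6.1) with $\vartheta=\rho^{-2}$.

Apply the maximum principle to $\tilde u_j$, with $r=r_0$, and use (6.3). It gives
$$1-|u_j-m|/b\ge ce^{-(n-2)h}-C_hr_0\qquad\text{for }|x|\le e^h\sqrt{t_j},$$
$$|u_j-a_\pm|\le Ce^{-4(n-2)h}+C_hr_0\qquad\text{for }e^{4h}\sqrt{t_j}\le|x|<r_0 .$$
For small $r_0$, these imply $S(u_j)>e^{-2h}$ and $S(u_j)<e^{-3h}$ respectively. Together with (6.1), they prove (6.2). ∎

We may define $\vartheta=\vartheta(t)$ by requiring (6.1) to hold without error at the point $e^{2h}\sqrt t\,e_n\in V_0$. Then $\vartheta$ is a Borel function of $t$ and does not depend on $\tau^\pm$. Both (6.1) and (6.2) pass to the trace $\hat u_v(x)$, with $t=v(x)$.

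### 6.3 The neck produced by a speed

**Lemma 6.2.** Let $v$ satisfy (P1)–(P2) for the cost $|q|/c(x)$, where $1\le c\le M$. Let $\tilde\tau:\mathbb R\to I$ be Borel, and let $0\le\mu\le2\varepsilon$. Suppose that, for $x\in(O\cap B_{r_0/2})\setminus D_v$ with $t=v(x)\le t_1$,
$$c(x)=F\Big(\frac{\sqrt{t/\Theta(x)}}{|y|}\Big),\qquad\Theta(x)\in I,\qquad|\Theta(x)-\tilde\tau(\omega(t))|\le\mu .$$
Put
$$\tau^\pm(t)=1-(\kappa*\tilde\tau)(\omega(t))\pm\big(\mu\|\kappa\|_1+o(1)\big).$$
Then, for $0<t\le t_1$, the set $V_v(t)$ has a neck of type $(\tau^-(t),\tau^+(t))$, and $\tau^-(t)\le\tau_v(\omega(t))\le\tau^+(t)$.

*Proof.* The choice of $\varepsilon$ gives $|\tau^\pm-\tau_0|\le\tau_0/4+o(1)$. By the definition of $F$,
$$c(x)-1=\frac{|y|^2\Theta}{2ht}\,\kappa\Big(\omega(|y|^2)-\omega(t)+\frac{\log\Theta}{2h}\Big).$$
Fix $r>0$. At the points under consideration with $|y|=(1+o(1))r$, this quantity lies between the two functions
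$$g_\pm(t)=\frac{r^2}{2ht}\Big((\tilde\tau(\omega(t))\pm\mu)\,\kappa(s)\pm o(1)\Big)_+1_{[1,4]}(s),\qquad s=\omega(r^2)-\omega(t).$$
These vanish for $t>e^{-2h}r^2$. Since $d\omega=dt/(2ht)$,
$$\int_0^\infty g_\pm\,dt=r^2\big((\kappa*\tilde\tau)(\omega(r^2))\pm\mu\|\kappa\|_1+o(1)\big).\tag{6.6}$$

*Lower bound.* Suppose that $|y|=r\le1/2$ and $v(y,0)\le t_1$. Then $r^2\le CMt_1$. A curve from (P2) ending at $(y,0)$ has length at most $Mr^2=o(1)r$. It therefore starts at height $|z|\ge(1-o(1))r^2$. Hence
$$(1-o(1))r^2\le v(y,0)+\int_0^\infty g_+\,dt,$$
and so $v(y,0)\ge r^2\tau^-(r^2)$.

*Upper bound.* Suppose that $|y|=r$ and $r^2\tau^+(r^2)\le t_1$. Move vertically, at unit speed, from either wall of the cavity to the midplane. By (P1) and (3.3), the function $f=\min(v,t_1)$ satisfies $(1+g_-(f))f'\le1$ a.e. along the way. Hence
$$f+\int_0^fg_-\,dt\le r^2 .$$
By (6.6), $v<r^2\tau^+(r^2)$ on the whole vertical segment of $\mathcal C$ over $y$.

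The two bounds, with $r^2=t$, prove the assertion on $\tau_v$. They give the neck condition directly when $r^2/t\notin[1/(2\tau_0),2/\tau_0]$. In the remaining range, $|\omega(r^2)-\omega(t)|\le C/h$. Since $\kappa*\tilde\tau$ is uniformly Lipschitz, replacing $\tau^\pm(r^2)$ by $\tau^\pm(t)$ only enlarges the $o(1)$ term. ∎

### 6.4 Proof of Theorem 4

We add an artificial feedback to the speed, and then show that it vanishes at a fixed point.

**The modified problem.** Fix $\lambda\in[-\varepsilon,\varepsilon]$. Let $X=C((-\infty,0];I)$, with locally uniform convergence. Define
$$\Psi(\tau,v)=\Pi\big(\tau_0+\lambda\psi+R[\tau_v-1+\kappa*\tau]\big).$$
The function in square brackets is extended to $\omega>0$ by its value at $0$. These functions are uniformly bounded and locally equi-Lipschitz. Hence $\Psi:X\times\mathcal A\to X$ is continuous with relatively compact image.

Take $\chi\in C_c^\infty(B_{r_0};[0,1])$ with $\chi=1$ on $B_{r_0/2}$. For $x\in O$ we have $y\ne0$. With $t=\min(v(x),t_1)$, put
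$$\Theta=\Pi\Big(\frac{\tau(\omega(t))}{\tau_v(\omega(t))}\cdot\frac t{|y|^2S(a)^2}\Big),\qquad
\gamma_{\tau,v}(x,a)=\chi F\Big(\frac{\sqrt{t/\Theta}}{|y|}\Big)+(1-\chi)\gamma(a),\tag{6.7}$$
where $\Pi(+\infty)=\max I$. The function $\gamma_{\tau,v}$ is jointly continuous and takes values in $[1,M]$.

Proposition 4.1 gives a pair $(\tau,v)$ such that $\tau=\Psi(\tau,v)$ and $v$ is a solution for the speed $\gamma_{\tau,v}$. From now on we evaluate (6.7) at $a=\hat u_v(x)$, for $x\in(O\cap B_{r_0})\setminus D_v$ with $t=v(x)\le t_1$. At these points, $|x|=(1+o(1))|y|$. Call such a point *active* if $e^h<|x|/\sqrt t<e^{4h}$.

**Step 1: a rough bound.** Lemma 6.2 applies with $\tilde\tau\equiv\tau_0$ and $\mu=2\varepsilon$. So $\tau_v\in[\tau_0/2,2\tau_0]$, and Lemma 6.1 applies for every $t\le t_1$. Now define
$$\tilde\tau(\omega(t))=\Pi\Big(\frac{\tau(\omega(t))}{\tau_v(\omega(t))}\,\vartheta(t)\Big)\quad(t\le t_1),\qquad\tilde\tau=\tau_0\ \text{ on }(0,\infty).$$
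By (6.1), $\Theta=\tilde\tau(\omega(t))+o(1)$ at active points. At the other points, $F(\sqrt{t/\Theta}/|y|)=1$ for every $\Theta\in I$. There we may replace $\Theta$ by $\tilde\tau(\omega(t))$ without changing the speed.

**Step 2: a sharp bound.** Lemma 6.2 now applies with this $\tilde\tau$ and with $\mu=o(1)$. Together with Lemma 6.1, it gives
$$\tau_v=1-\kappa*\tilde\tau+o(1),\qquad\vartheta(t)=\tau_v(\omega(t))+o(1).\tag{6.8}$$
The second relation implies $\tilde\tau=\tau+o(1)$ on $(-\infty,0]$. The first then gives $\tau_v-1+\kappa*\tau=o(1)$.

**Step 3: the feedback vanishes.** The operator $R$ does not depend on $h$, $r_0$ or $t_1$. By Step 2, the projection in $\Psi$ therefore has no effect:
$$\tau=\tau_0+\lambda\psi+R[\tau_v-1+\kappa*\tau],\qquad|\tau-\tau_0|\le\varepsilon+o(1).\tag{6.9}$$
Apply $f\mapsto f+\kappa*f$ to this identity. On $(-\infty,0]$, this uses only values on $(-\infty,0]$, because $\kappa$ is supported in $(2,3)$. We get
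$$\tau+\kappa*\tau=1+(\tau_v-1+\kappa*\tau).$$
Thus $\tau=\tau_v$ exactly.

At active points, (6.1), (6.8) and (6.9) now give
$$\frac t{|y|^2S(\hat u_v)^2}=\tau(\omega(t))+o(1)\in I.$$
So the projection in (6.7) has no effect either, and $\sqrt{t/\Theta}/|y|=S(\hat u_v)$. Hence $\gamma_{\tau,v}(x,\hat u_v)=\gamma(\hat u_v)$ at active points. At the other points in $B_{r_0}$, both speeds equal 1, by (6.2). Outside $B_{r_0}$, they agree by definition.

Therefore $v$ solves the original problem up to time $t_1$. By Lemma 2.1(a), Theorem 2 and concatenation, it continues to a global solution.

**Step 4: the solutions are distinct.** Since $\tau=\tau_v$ and $\psi(0)=1$, evaluating (6.9) at $0$ gives
$$\lambda=\tau_v(0)-\tau_0-R[\tau_v-1+\kappa*\tau_v](0).$$
The right side is determined by $\min(v,t_1)$. So different values of $\lambda\in[-\varepsilon,\varepsilon]$ give different solutions. This proves part (1).

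**Smooth initial data.** Use the speed
$$\gamma_1(x,a)=\chi(x)\gamma(a)+1-\chi(x).$$
The argument above applies unchanged if the last term of $\gamma_{\tau,v}$ is replaced by $1-\chi$. So this speed also admits a continuum of solutions starting from $V_0$.

For small $s>0$, the domain $V^s=\{x\in\Omega:\operatorname{dist}(x,\mathcal C)>s\}$ is smooth. As $s\downarrow0$, these domains increase to $V_0$, and the weak formulation gives $u_{V^s}\to u_0$. Boundary regularity on each side of the origin then gives
$$|u_{V^s}-a_\pm|\le Cr_0\qquad\text{on }V^s\cap B_{r_0}\cap\{\pm z>0\}$$
for $0<s\le\delta$, if $\delta$ is small. Since $r_0$ is small, $\gamma_1(x,u_{V^s})\equiv1$ for these $s$.

Thus $V(t)=V^{\delta-t}$, $0\le t<\delta$, is a classical solution starting from $V^\delta$. It is unique on this interval by Theorem 3(1). At time $\delta$ it reaches $V_0$, and it can be concatenated with any of the solutions constructed above. This proves part (2). ∎
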